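# Optimal rates for localization and equidistribution of Bergman measures on big line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that the off-diagonal Bergman measures of a Bernstein–Markov measure on a big line bundle converge to the equilibrium measure on the diagonal, and asked for a rate. We show that the mean square distance to the diagonal is $O(1/k)$, uniformly over all measures and all continuous metrics. For Hölder regular data with polynomial Bernstein–Markov constants, we prove convergence in Wasserstein distance at the rate $\sqrt{\log k/k}$. Both rates are optimal, including the logarithm. We deduce a sharp remainder in the Toeplitz product formula, a quantitative Szegő theorem, and the rate $\sqrt{\log k/k}$ for Fekete points in every dimension.

## 1. Introduction

### Setting

Let $X$ be a connected compact complex manifold of dimension $n\ge1$ with a Riemannian distance $d$. Let $L$ be a big line bundle with a smooth metric $h_0$. Put $V_k=H^0(X,kL)$ and $n_k=\dim V_k$. We consider degrees $k\ge2$ with $n_k>0$.

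A *weight* is a continuous function $\phi:X\to\mathbb R$. Its modulus of continuity is $\omega_\phi$. For $s\in V_k$ put
$$|s|_{k\phi}=|s|_{h_0^k}\,e^{-k\phi},\qquad \|s\|_{k\phi}=\sup_X|s|_{k\phi}.$$

Let $\mu$ be a finite Borel measure for which $\|s\|_{L^2(\mu,k\phi)}=(\int|s|^2_{k\phi}\,d\mu)^{1/2}$ is a norm on $V_k$, and let $B_k(x,y)$ be its Bergman kernel. The probability measure
$$\gamma_k=\frac1{n_k}|B_k(x,y)|^2_{k\phi}\,d\mu(x)\,d\mu(y)$$
on $X\times X$ has both marginals equal to $\beta_k=n_k^{-1}B_k(x,x)\,\mu$.

The Toeplitz operator $T_k(f)$ is multiplication by $f$ followed by orthogonal projection to $V_k$. For real $f$, let $\mathrm{sp}_k(f)$ be the normalized counting measure of its eigenvalues. Schatten norms are normalized by $\|T\|_p=(n_k^{-1}\operatorname{Tr}|T|^p)^{1/p}$.

For a non-pluripolar compact set $K$, put
$$\phi_K=\sup\{u \text{ quasi-psh}:\ h_0e^{-2u}\text{ has semipositive curvature},\ u\le\phi\text{ on }K\}.$$
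The equilibrium measure $\mu_{\rm eq}(K,\phi)$ is the normalized non-pluripolar Monge–Ampère measure of $h_0e^{-2\phi_K^*}$. We write $\Delta:X\to X\times X$ for the diagonal map and $W_1$ for the Wasserstein distance. The product $X\times X$ carries the sum distance.

### Previous results

Suppose that $\mu$ is Bernstein–Markov for $(K,\phi)$. Berman, Boucksom and Witt Nyström [BBWN] proved that $\beta_k\to\mu_{\rm eq}(K,\phi)$. Finski [F1] proved that $\gamma_k\to\Delta_*\mu_{\rm eq}(K,\phi)$. He deduced that $\|T_k(f)T_k(g)-T_k(fg)\|_p\to0$ and $\mathrm{sp}_k(f)\to f_*\mu_{\rm eq}(K,\phi)$, and he asked for the speed of convergence of $\gamma_k$ [F1, §2].

In [F2] he extended concentration along the diagonal, and the product formula, to all measures not carried by a pluripolar set. These general theorems have no rate. Off-diagonal bounds of order $1/k$ are known in special cases, such as planar orthogonal polynomials [F2] and real algebraic varieties [BO].

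The best rates of convergence to equilibrium known to me are the following.

- For smooth positively curved metrics and $K=X$, volume forms are covered by the classical Bergman kernel expansions. In that setting Fekete measures converge in $W_1$ at the rate $k^{-1/2}$ [LO].
- For ample $L$ and Hölder regular $(K,\phi)$, Dinh, Ma and Nguyên [DMN, Theorem 1.5] obtained the $W_1$ rate $k^{-b}(\log k)^{3b}$ for Fekete measures. Here $b\le1/36$ depends on the Hölder exponent. More compact sets are treated in [V, AN].
- On Riemann surfaces, Wu [Wu, Corollary 1.4] obtained the rate $\sqrt{\log k/k}$ for Fekete measures, against $C^2$ test functions.

### New results

The first theorem assumes only that the Bergman kernel is defined. The weight and the measure may depend on $k$, and the measure may be atomic.

**Theorem A.** *There is $C=C(X,L,d)$ such that, for all $k,\phi,\mu$, all real Lipschitz $f,g$ and all $1\le p<\infty$:*

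1. $\displaystyle\int d(x,y)^2\,d\gamma_k\le C/k$;
2. $\|T_k(f)T_k(g)-T_k(fg)\|_p\le C\operatorname{Lip}(f)\operatorname{Lip}(g)\,k^{-1/p}$;
3. $W_1(\mathrm{sp}_k(f),f_*\beta_k)\le C\operatorname{Lip}(f)\,k^{-1/2}$.

Lipschitz functions are uniformly dense in $C^0(X)$. So Theorem A contains the localization and product theorems of [F1, F2], and with [BBWN] it gives their limit theorems.

The main result is an inequality in a fixed degree.

**Theorem B.** *There is $C=C(X,L,h_0,d)$ with the following property. Let $\phi$ be a weight and $\mu$ a probability measure such that $\|s\|_{k\phi}\le M\|s\|_{L^2(\mu,k\phi)}$ for all $s\in V_k$. Then, for $0<r\le1/k$,*
$$W_1\big(\gamma_k,\Delta_*\mu_{\rm eq}(X,\phi)\big)\le C\left(\omega_\phi(r)+\frac{\|\phi\|_\infty+\log(M/r)}{k}\right)^{1/2}.$$

Call $(K,\phi)$ *Hölder regular* if there is a Hölder function $\tilde\phi$ on $X$ with $\tilde\phi=\phi$ on $K$ and $\tilde\phi\ge\phi_K$ on $X$.

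This holds if $K=X$ and $\phi$ is Hölder. It also holds if $\phi$ and $\phi_K$ are Hölder, as in [DMN], by taking $\tilde\phi=\max(\phi,\phi_K)$. On a projective manifold, $\phi_K$ is at most the corresponding envelope for a sufficiently positive ample bundle. So the examples of [DMN], such as closures of domains with $C^2$ boundary with Hölder weights, are Hölder regular for every big $L$.

**Theorem C.** *Let $(K,\phi)$ be Hölder regular and write $\mu_{\rm eq}=\mu_{\rm eq}(K,\phi)$. Let $\mu$ be a probability measure on $K$ with $\sup_K|s|_{k\phi}\le M_k\|s\|_{L^2(\mu,k\phi)}$ on $V_k$. Then*
$$W_1(\gamma_k,\Delta_*\mu_{\rm eq})\le C\sqrt{\frac{\log(kM_k)}k},\qquad W_1(\mathrm{sp}_k(f),f_*\mu_{\rm eq})\le C\operatorname{Lip}(f)\sqrt{\frac{\log(kM_k)}k},$$
*where $C$ is independent of $k,\mu,f$. In particular:*

1. *If there are $c_0,b>0$ with $\mu(B(x,\rho))\ge c_0\rho^b$ for all $x\in K$ and $\rho\le1$, both distances are $O(\sqrt{\log k/k})$.*
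2. *Every Fekete measure $\mu_k$ of degree $k$ for $(K,\phi)$ satisfies $W_1(\mu_k,\mu_{\rm eq})\le C\sqrt{\log k/k}$.*

Thus the exponent $b\le1/36$ of [DMN] becomes $1/2$ for every Hölder exponent, and $L$ need only be big.

**Theorem D.** *The order $1/k$ in Theorem A(1) is attained on every $(X,L)$. The order $k^{-1/p}$ in Theorem A(2) is attained on $\mathbb P^1$. If $h_0$ has positive curvature, there is a fixed probability measure $\mu$ with bounded density, satisfying the hypothesis of Theorem C(1) for $K=X$, such that for $\phi=0$*
$$\limsup_{k\to\infty}\sqrt{\frac k{\log k}}\;W_1\big(\gamma_k,\Delta_*\mu_{\rm eq}(X,0)\big)>0.$$

### Method

Theorem A is a matrix-valued form of the finite-rank argument behind the Christoffel–Darboux formula; compare [BO, F2].

Theorem B follows the concavity scheme of [BBWN], and Theorem A supplies a uniform bound on the second derivative. We also need a quantitative form of the Berman–Boucksom asymptotics for volumes of balls of sections [BB]. For ample bundles we obtain it from the Chebyshev transform of Zaharjuta [Z] and Witt Nyström [WN1], combined with an iterated Ohsawa–Takegoshi extension. He, Testorf and Wang [HTW] have also applied extension theorems to the effective construction of Okounkov bodies. We pass to big bundles through a filtration by vanishing order, in the spirit of [WN2]. This costs an error quadratic in the size of the perturbation, which the concavity argument absorbs.

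## 2. Conventions and standard facts

Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on $(X,L,h_0,d)$ and on fixed auxiliary choices. We write $dV$ for a fixed smooth probability volume form on any manifold that occurs.

### Reduction to projective manifolds

Since $L$ is big, Moishezon's theorem gives a modification $\pi:\tilde X\to X$ with $\tilde X$ smooth and projective. Pullback identifies $V_k$ with $H^0(\tilde X,k\pi^*L)$ and preserves sup norms. Choose the distance on $\tilde X$ so that $\pi$ is $1$-Lipschitz.

Every finite measure on $X$ is the pushforward of a measure on $\tilde X$, and then $\gamma_k=(\pi\times\pi)_*\tilde\gamma_k$. Therefore Theorem A(1), formula (4.3) and Proposition 6.1 below follow from their versions on $\tilde X$. **We assume $X$ projective when proving them.**

Fix a very ample bundle $A$ such that $H=L+A$ is very ample. Give $H$ a smooth positively curved metric, and give $A=H-L$ the quotient metric. Fix $\sigma\in H^0(X,A)$ with $|\sigma|\le1$ and with smooth reduced divisor $D$. Put $R_k=H^0(X,kH)$. We use the notation $\|\cdot\|_{k\Phi}$ on $R_k$ as on $V_k$.

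For $j\ge0$, restriction to $D$ and multiplication by a general section of $jA$ give
$$h^0(kH-jA)-h^0(kH-(j+1)A)\le h^0(D,kH-jA)\le h^0(D,kH)\le Ck^{n-1}.\tag{2.1}$$

### Quoted theorems

**Extension** ([OT, M]; see [De, Chapter 13]). Let $Y$ be a smooth connected hypersurface in a projective manifold $Z$. There are a Kähler form $\omega_Z$ and a constant $C$ with the following property. Let a line bundle on $Z$ carry a possibly singular metric with curvature current at least $\omega_Z$, whose local potentials are not identically $-\infty$ on $Y$. Then each $L^2$ holomorphic section $u$ on $Y$ has a holomorphic extension $U$ with
$$\int_Z|U|^2dV\le C\int_Y|u|^2dV.$$
This is the usual adjoint statement, with $\omega_Z$ chosen large enough to absorb the curvatures of $K_Z$ and $\mathcal O(Y)$.

**Okounkov bodies** ([LM, Theorem A]). Let $Q$ be a big line bundle and $\nu$ the valuation of an admissible flag. The closure $\mathrm{Ok}(Q)$ of $\{\nu(s)/m: m\ge1,\ 0\ne s\in H^0(mQ)\}$ is a convex body of volume $\operatorname{vol}(Q)/n!$.

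**Convergence for volume forms** ([BBWN, Theorem B]). For $\mu=dV$ and any weight $\phi$, the measures $\beta_m$ converge weakly to $\mu_{\rm eq}(X,\phi)$.

### Elementary facts

For $0<\rho\le1/k$ and $s$ in $V_k$ or $R_k$, the sub-mean value inequality gives
$$|s(x)|^2_{k\Phi}\le C\rho^{-2n}e^{2k\omega_\Phi(\rho)}\int_{B(x,\rho)}|s|^2_{k\Phi}\,dV.\tag{2.2}$$

Every convex set $\Omega\subset[0,t]^n$, where $t\ge1$, satisfies
$$\big|\#(\Omega\cap\mathbb Z^n)-\operatorname{vol}\Omega\big|\le C_nt^{n-1}.\tag{2.3}$$

For a norm $N$ on a complex vector space of dimension $J$ with a Lebesgue measure, put
$$v(N)=\tfrac12\log\operatorname{vol}\{N\le1\}.$$
The function $v$ is decreasing in $N$, and $v(e^{-t}N)=v(N)+tJ$. Differences $v(N)-v(N')$ do not depend on the Lebesgue measure.

Given a filtration with graded pieces $G^j$, write $N|G^j$ for the induced subquotient norm. Then
$$v(N)-v(N')=\sum_j\big(v(N|G^j)-v(N'|G^j)\big)+O(J\log2J),\tag{2.4}$$
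with an absolute constant. Indeed, for Hermitian norms the identity is exact, by Gram–Schmidt. By John's theorem every norm is within a factor $\sqrt{2J}$ of a Hermitian norm, and this comparison passes to subquotients.

## 3. Proof of Theorem A

Expanding in an orthonormal basis gives, for continuous $f$ and $g$,
$$\operatorname{Tr}T_k(f)=n_k\int f\,d\beta_k,\qquad \operatorname{Tr}\big(T_k(f)T_k(g)\big)=n_k\int f(x)g(y)\,d\gamma_k.\tag{3.1}$$

**Proof of (1).** Let $a_0,\dots,a_J$ be a basis of $H^0(X,A)$. The matrix
$$\mathsf p_{ij}(x)=\frac{a_i(x)\overline{a_j(x)}}{\sum_l|a_l(x)|^2}$$
is the orthogonal projection of $\mathbb C^{J+1}$ onto the line $[a_0(x):\dots:a_J(x)]$.

Consider the self-adjoint operator $\mathbf T=(T_k(\mathsf p_{ij}))_{i,j}$ on $V_k^{J+1}$. If $s\in H^0(X,kL-A)$, then $(a_0s,\dots,a_Js)$ lies in $V_k^{J+1}$ and is fixed pointwise by $\mathsf p$. Hence it is fixed by $\mathbf T$. So $1$ is an eigenvalue of $\mathbf T$ with multiplicity at least $h^0(kL-A)$. By (3.1),
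$$h^0(kL-A)\le\operatorname{Tr}\mathbf T^2=n_k\int\operatorname{tr}\big(\mathsf p(x)\mathsf p(y)\big)\,d\gamma_k.$$
Since $\|\mathsf p(x)-\mathsf p(y)\|_{HS}^2=2-2\operatorname{tr}(\mathsf p(x)\mathsf p(y))$, this says
$$\frac12\int\|\mathsf p(x)-\mathsf p(y)\|^2_{HS}\,d\gamma_k\le\frac{h^0(kL)-h^0(kL-A)}{h^0(kL)}.$$
The right side is at most $C/k$, by bigness and by (2.1) with $j=k$. The map $\mathsf p$ is a smooth embedding of a compact manifold, so $d(x,y)\le C\|\mathsf p(x)-\mathsf p(y)\|_{HS}$. This proves (1).

**Proof of (2).** Define $\mathcal H_f:V_k\to L^2(\mu,k\phi)$ by $\mathcal H_fs=fs-T_k(f)s$. Then
$$T_k(fg)-T_k(f)T_k(g)=\mathcal H_f^*\mathcal H_g.$$
By (3.1) and part (1),
$$\|\mathcal H_f\|^2_{HS}=\frac{n_k}2\int(f(x)-f(y))^2\,d\gamma_k\le\frac{Cn_k}k\operatorname{Lip}(f)^2.\tag{3.2}$$
Cauchy–Schwarz gives (2) for $p=1$. Adding a constant to $f$ does not change $\mathcal H_f$, so $\|\mathcal H_f\|_{\rm op}\le\operatorname{diam}(X)\operatorname{Lip}(f)$. The inequality $\|T\|_p\le\|T\|_1^{1/p}\|T\|_{\rm op}^{1-1/p}$ gives the other values of $p$.

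**Proof of (3).** Let $(s_i)$ be an orthonormal eigenbasis of $T_k(f)$, with eigenvalues $\lambda_i$. The measure
$$\frac1{n_k}\sum_i\delta_{\lambda_i}\otimes f_*\big(|s_i|^2_{k\phi}\,\mu\big)$$
couples $\mathrm{sp}_k(f)$ with $f_*\beta_k$. Its quadratic cost is $n_k^{-1}\sum_i\|(f-\lambda_i)s_i\|_{L^2}^2=n_k^{-1}\|\mathcal H_f\|_{HS}^2$. Now use (3.2). ∎

## 4. Approximate roots of sections

Choose general $\sigma_1,\dots,\sigma_{n-1}\in H^0(X,H)$. By Bertini's theorem they cut out, transversally, smooth connected subvarieties $Y_i=\{\sigma_1=\dots=\sigma_i=0\}$, and $Y_{n-1}\not\subset D$. Here $Y_0=X$. Choose a point $o\in Y_{n-1}\setminus D$ and put $Y_n=\{o\}$.

Put $E_i=H$ for $i<n$. Let $E_n=\mathcal O_{Y_{n-1}}(o)$, with canonical section $\sigma_n$. Let $\ell=H^n$, the degree of $H$ on the curve $Y_{n-1}$. Give $E_n$ a smooth metric whose curvature is $1/\ell$ times that of $H|_{Y_{n-1}}$. Rescale the sections so that $|\sigma_i|\le1$ for all $i$.

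For a nonzero section $s$ of a Hermitian line bundle on $X$, define
$$s_0=s,\qquad \nu_i=\operatorname{ord}_{Y_i}s_{i-1},\qquad s_i=(s_{i-1}/\sigma_i^{\nu_i})|_{Y_i}.$$
Put $\nu(s)=(\nu_1,\dots,\nu_n)$ and $\operatorname{lc}(s)=|s_n|>0$. In adapted coordinates and frames of unit length at $o$, $\operatorname{lc}(s)$ is the modulus of the lexicographically first nonzero Taylor coefficient of $s$. Under products, $\nu$ is additive and $\operatorname{lc}$ is multiplicative. The filtration of a space of sections by $\nu$ has one-dimensional graded pieces, one for each value of $\nu$.

Let $\Gamma_k=\nu(R_k\setminus\{0\})$ and
$$S=\{a\in\mathbb R_{\ge0}^n:\ a_1+\dots+a_{n-1}+a_n/\ell\le1\}.$$
For $0\neq s\in R_k$, $s_{n-1}$ is a nonzero section of a bundle of degree $\ell(k-\nu_1-\dots-\nu_{n-1})$ on $Y_{n-1}$. This gives the first of the following two facts, and Cauchy's estimates then give the second:
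$$\Gamma_k\subset kS,\qquad \operatorname{lc}(s)\le e^{Ck}\sup_X|s|.\tag{4.1}$$

**Lemma 4.1.** *There are an integer $q\ge1$ and a constant $C$ with the following properties.*

*(a) Let $Q$ be any line bundle with a smooth metric. Let $s\in H^0(X,mQ)$ satisfy $\operatorname{lc}(s)=1$ and $\nu(s)=m\alpha$, where $\alpha\in\mathbb Z^n$. Then there is $u\in H^0(X,Q+qH)$ with*
$$\nu(u)=\alpha,\qquad\operatorname{lc}(u)=1,\qquad\int_X|u|^2|s|^{-2/m}\,dV\le C.$$

*(b) If $k>q$ and $\alpha\in\mathbb Z^n\cap(k-q)S$, there is $u\in R_k$ with $\nu(u)=\alpha$, $\operatorname{lc}(u)=1$ and $\int_X|u|^2dV\le C$.*

*Proof.* Choose $q$ so that the curvature of $qH$ dominates the Kähler forms in the extension theorem for the $n$ pairs $Y_i\subset Y_{i-1}$.

(a) On $Y_{i-1}$ put
$$Q_i=Q-\sum_{j\le i}\alpha_jE_j,\qquad t_i=s_{i-1}/\sigma_i^{m\alpha_i}\in H^0(Y_{i-1},mQ_i).$$
The singular metric $|\cdot|^2|t_i|^{-2/m}$ on $Q_i$ has semipositive curvature. It restricts to $Y_i$, because $t_i|_{Y_i}=s_i\not\equiv0$.

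Start with a unit vector $u_n$ in the fibre of $Q_n+qH$ at $o$. Given $u_i\in H^0(Y_i,Q_i+qH)$, extend it to $U_i$ on $Y_{i-1}$, using this singular metric tensored with the metric of $qH$. Put $u_{i-1}=\sigma_i^{\alpha_i}U_i$. Then
$$\int_{Y_{i-1}}\frac{|u_{i-1}|^2}{|s_{i-1}|^{2/m}}\,dV=\int_{Y_{i-1}}\frac{|U_i|^2}{|t_i|^{2/m}}\,dV\le C\int_{Y_i}\frac{|u_i|^2}{|s_i|^{2/m}}\,dV.$$
For $i=n$ the last integral equals $1$. So all these integrals are finite, and $u=u_0$ has the required properties.

(b) Run the same induction with $Q=(k-q)H$ and the smooth metrics on the $Q_i$. These are semipositive because $\alpha\in(k-q)S$. Multiplication by $\sigma_i^{\alpha_i}$ does not increase norms. ∎

Put $P(t)=\operatorname{vol}(H-tA)/n!$ for $t\in[0,1]$. This function is nonincreasing, and $P(1)=\operatorname{vol}(L)/n!>0$.

**Lemma 4.2.** *Uniformly for $0\le j\le k$, we have $h^0(kH-jA)=k^nP(j/k)+O(k^{n-1})$.*

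*Proof.* The bundle $Q=kH-jA=kL+(k-j)A$ is big, and $\mathrm{Ok}(Q)$ has volume $k^nP(j/k)$. Multiplication by $\sigma$ preserves $\nu$, since $o\notin D$. Hence $\mathrm{Ok}(Q)\subset kS$. The values of $\nu$ on $H^0(Q)$ are lattice points of $\mathrm{Ok}(Q)$, so (2.3) gives the upper bound.

Let $\alpha$ be a lattice point in the interior of $\mathrm{Ok}(Q)$. It lies inside a simplex whose vertices have the form $\nu(s')/m'$ with $s'\in H^0(m'Q)$, and its barycentric coordinates are rational. A product of powers of these sections gives $s\in H^0(mQ)$ with $\nu(s)=m\alpha$. By Lemma 4.1(a), $\alpha$ is a value of $\nu$ on $H^0(Q+qH)$. By (2.3),
$$h^0(Q+qH)\ge k^nP(j/k)-Ck^{n-1}.$$
Restricting $q$ times to a smooth member of $|H|$, as in (2.1), gives $h^0(Q+qH)-h^0(Q)\le Ck^{n-1}$. ∎

In particular, since $P$ is monotone,
$$\sum_{j=1}^kh^0(kH-jA)=k^{n+1}\int_0^1P(t)\,dt+O(k^n),\tag{4.2}$$
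and, taking $j=k$,
$$n_k=\frac{\operatorname{vol}(L)}{n!}k^n+O(k^{n-1}).\tag{4.3}$$

## 5. Volumes of balls for the ample bundle $H$

For $k>q$ let $I_k=\mathbb Z^n\cap(k-q)S^\circ$, where $S^\circ$ is the interior of $S$. By Lemma 4.1(b), (4.1) and (2.3),
$$I_k\subset\Gamma_k,\qquad\#(\Gamma_k\setminus I_k)=O(k^{n-1}).$$
For a norm $N$ on $R_k$ and $\alpha\in\Gamma_k$, put
$$\tau(N,\alpha)=\inf\{\log N(s):\nu(s)=\alpha,\ \operatorname{lc}(s)=1\},\qquad\Sigma(N)=\sum_{\alpha\in I_k}\tau(N,\alpha).$$
Let $N_k^0$ be the unweighted sup norm on $R_k$. Normalize Lebesgue measure on $R_k$ so that $v(N_k^0)=-\Sigma(N_k^0)$.

Let $\kappa\ge1$. Call $N$ *$\kappa$-bounded* if $e^{-\kappa k}N^0_k\le N\le e^{\kappa k}N_k^0$. For such a norm, (4.1), Lemma 4.1(b) and (2.2) give
$$\tau(N,\alpha)\ge-C\kappa k\quad(\alpha\in\Gamma_k),\qquad\tau(N,\alpha)\le C\kappa k\quad(\alpha\in I_k).\tag{5.1}$$

Apply (2.4) to $N$, $N_k^0$ and the filtration by $\nu$. The term indexed by $\alpha$ is $\tau(N_k^0,\alpha)-\tau(N,\alpha)$, which has modulus at most $\kappa k$. Discarding the terms outside $I_k$ gives
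$$v(N)=-\Sigma(N)+O\big(k^n(\kappa+\log k)\big).\tag{5.2}$$

**Proposition 5.1.** *Let $N_m$, $m\ge1$, be $\kappa$-bounded norms on $R_m$ that are submultiplicative: $N_{m+m'}(ss')\le N_m(s)N_{m'}(s')$. Then $v_\infty=\lim_m m^{-n-1}v(N_m)$ exists, and for $k>2q$,*
$$k^{-n-1}v(N_k)\le v_\infty+C\,\frac{\kappa+\log k}k.\tag{5.3}$$
*If $N_m=\|\cdot\|_{m\Phi}$ for a weight with $|\Phi|\le\kappa$, then also, for $0<\rho\le1/k$,*
$$k^{-n-1}v(N_k)\ge v_\infty-C\Big(\omega_\Phi(\rho)+\frac{\kappa+\log(1/\rho)}k\Big).\tag{5.4}$$

*Proof.* **The Chebyshev transform.** Write $\tau_m(\alpha)=\tau(N_m,\alpha)$. This is subadditive in $(m,\alpha)$. For rational $a\in S^\circ$ put
$$c(a)=\inf\{\tau_m(ma)/m:\ ma\in\Gamma_m\}.$$
We have $ma\in I_m$ for large divisible $m$, so $|c|\le C\kappa$ by (5.1). Subadditivity makes $c$ convex on the rational points of $S^\circ$. Being bounded, it is locally Lipschitz there, and so it extends to a convex function on $S^\circ$.

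Apply (2.3) to the dilated sublevel sets of $c$, which are convex, and integrate over the level. This gives
$$\sum_{\alpha\in\mathbb Z^n\cap mS^\circ}c(\alpha/m)=m^n\int_Sc+O(\kappa m^{n-1}).\tag{5.5}$$
We have $\tau_k(\alpha)\ge kc(\alpha/k)$ on $I_k$, and $I_k$ omits only $O(k^{n-1})$ lattice points of $kS^\circ$. Hence
$$\Sigma(N_k)\ge k^{n+1}\int_Sc-C\kappa k^n.\tag{5.6}$$

**The limit.** Fix $a\in S^\circ$ and $0<\delta<1$. Choose a rational $b\in S^\circ$ so close to $a$ that
$$c(b)\le c(a)+\delta,\qquad a':=\frac{a-(1-\delta)b}{\delta}\in S^\circ.$$
Choose $m_0$ with $\tau_{m_0}(m_0b)\le m_0(c(b)+\delta)$. Put
$$j=\lfloor(1-\delta)m/m_0\rfloor,\qquad m'=m-jm_0,\qquad\alpha'=\lfloor ma\rfloor-jm_0b,$$
where the last floor is taken coordinatewise. As $m\to\infty$ we have $\alpha'/m'\to a'$, so $\alpha'\in I_{m'}$ for large $m$. By subadditivity and (5.1),
$$\tau_m(\lfloor ma\rfloor)\le jm_0(c(a)+2\delta)+C\kappa m'.$$
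Letting $m\to\infty$ and then $\delta\to0$ gives $\limsup_m\tau_m(\lfloor ma\rfloor)/m\le c(a)$.

Now $m^{-n-1}\Sigma(N_m)$ is the integral over $a\in\mathbb R^n$ of the function equal to $\tau_m(\lfloor ma\rfloor)/m$ when $\lfloor ma\rfloor\in I_m$, and to $0$ otherwise. These functions are uniformly bounded, are supported in a fixed bounded set, and tend to zero outside $S$. Fatou's lemma gives $\limsup_m m^{-n-1}\Sigma(N_m)\le\int_Sc$. With (5.6) and (5.2), this proves that $v_\infty=-\int_Sc$, and it proves (5.3).

**The reverse inequality.** Let $N_m=\|\cdot\|_{m\Phi}$. Put $k'=k-q$, take $\alpha\in I_k$, and put $a=\alpha/k'$. Given $\delta>0$, choose $m$ and $s'\in R_m$ with
$$\nu(s')=ma,\qquad\operatorname{lc}(s')=1,\qquad\|s'\|_{m\Phi}\le e^{m(c(a)+\delta)}.$$
The section $s=(s')^{k'}$ of $m(k'H)$ satisfies $\nu(s)=m\alpha$ and $|s|^{1/m}\le e^{k'(c(a)+\delta+\Phi)}$. Lemma 4.1(a) gives $u\in R_k$ with $\nu(u)=\alpha$, $\operatorname{lc}(u)=1$ and
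$$\int_X|u|^2_{k\Phi}\,dV\le Ce^{2k'(c(a)+\delta)+2q\kappa}.$$
Use (2.2) and let $\delta\to0$. We obtain
$$\tau_k(\alpha)\le k'c(\alpha/k')+k\omega_\Phi(\rho)+C\big(\kappa+\log(1/\rho)\big).$$
Sum over $I_k$, apply (5.5) with $m=k'$, and use (5.2). This gives (5.4). ∎

## 6. Volumes of balls for the big bundle $L$

Fix a weight $\phi$. For a continuous function $f$, define, using norms on $V_m$,
$$\Lambda_m(f)=v(\|\cdot\|_{m(\phi+f)})-v(\|\cdot\|_{m\phi}).$$

**Proposition 6.1.** *Let $k>2q$, let $0<r\le1/k$, and put*
$$\varepsilon_0=\omega_\phi(r)+\frac{\|\phi\|_\infty+\log(1/r)}k.$$
*If $0\le f\le\eta\le1$ and $\operatorname{Lip}(f)\le1$, then*
$$k^{-n-1}\Lambda_k(f)\ge\limsup_{m\to\infty}m^{-n-1}\Lambda_m(f)-C(\varepsilon_0+\eta^2).$$

*Proof.* Note that $r\le C\varepsilon_0$, and that $(\log m)/m\le C\varepsilon_0$ for $m\ge k$.

**Step 1: embedding $V_m$ in $R_m$.** Put $\chi=\log(|\sigma|+r^2)$. Then $|\chi|\le2\log(1/r)$ and $\operatorname{Lip}(\chi)\le Cr^{-2}$. We claim that, for every weight $\psi$, every $m$ and every $s\in V_m$,
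$$e^{-m(\omega_\psi(r)+Cr)}\|s\|_{m\psi}\le\|\sigma^ms\|_{m(\psi+\chi)}\le\|s\|_{m\psi}.\tag{6.1}$$
The upper bound follows from the identity
$$|\sigma^ms|_{m(\psi+\chi)}=|s|_{m\psi}\left(\frac{|\sigma|}{|\sigma|+r^2}\right)^m.$$

For the lower bound, cover $D$ by finitely many charts in which $\sigma$ is $z_1$ times a frame. Fix small constants $0<c_1\ll c_2\ll1$. For each $x\in X$ there is a point $y$ with
$$d(x,y)\le r,\qquad|\sigma(y)|\ge c_1r,\qquad|s(x)|\le e^{Cmr}|s(y)|.$$
If $|\sigma(x)|\ge c_1r$, take $y=x$. Otherwise apply the maximum principle on the disc $|z_1|\le c_2r$, with the other coordinates equal to those of $x$, and take $y$ on its boundary. At $y$ we have $|\sigma|/(|\sigma|+r^2)\ge e^{-r/c_1}$. This proves (6.1).

**Step 2: an auxiliary family of norms.** Put
$$\Phi=\phi+f+\chi,\qquad g_t(x)=\min\{t,\,1-f(x)\}\quad(0\le t\le1).$$
The function $g_t$ is concave and nondecreasing in $t$, and
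$$\max(0,t-\eta)\le g_t\le t,\qquad g_t=t\ \text{ for }t\le1-\eta,\qquad g_1=1-f.$$

Filter $R_m$ by $F^j=\sigma^jH^0(X,mH-jA)$ for $0\le j\le m$, with $F^{m+1}=0$. Let $G^j=F^j/F^{j+1}$, so that $G^m=\sigma^mV_m$. Define
$$\|s\|_{m,j}=\|s\|_{m(\Phi+g_{j/m})},\qquad N_m(s)=\inf\Big\{\sum_{j=0}^m\|u_j\|_{m,j}:\ s=\sum_{j=0}^m u_j,\ u_j\in F^j\Big\}.$$
Then $e^{-m}\|\cdot\|_{m\Phi}\le N_m\le\|\cdot\|_{m\Phi}$. So $N_m$ and $\|\cdot\|_{m\Phi}$ are $\kappa$-bounded norms, with $\kappa=\|\phi\|_\infty+2+2\log(1/r)$.

Concavity of $g_t$ in $t$ gives $\|ss'\|_{m+m',j+j'}\le\|s\|_{m,j}\|s'\|_{m',j'}$. The filtration is multiplicative, so $(N_m)$ is submultiplicative.

The norms $N_m$ and $\|\cdot\|_{m,j}$ induce the same norm on $G^j$. Indeed, $N_m\le\|\cdot\|_{m,j}$ on $F^j$. Conversely, let $s=\sum_iu_i\in F^j$ with $u_i\in F^i$. Then $s'=\sum_{i\le j}u_i$ lies in $F^j$ and has the same class in $G^j$ as $s$. Since $\|\cdot\|_{m,i}$ is nonincreasing in $i$, we have $\|s'\|_{m,j}\le\sum_i\|u_i\|_{m,i}$.

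**Step 3: its volume.** By Step 2 and (2.4),
$$v(N_m)-v(\|\cdot\|_{m\Phi})=\sum_{j=0}^mb_j+O(m^n\log m),\qquad b_j:=v(\|\cdot\|_{m,j}|G^j)-v(\|\cdot\|_{m\Phi}|G^j).$$
There are three kinds of terms.

- If $j<m$ and $j\le(1-\eta)m$, then $g_{j/m}=j/m$. So $b_j=j\dim G^j$.
- If $(1-\eta)m<j<m$, then $|b_j-j\dim G^j|\le\eta m\dim G^j\le C\eta m^n$, by (2.1). There are at most $\eta m$ such indices.
- If $j=m$, the two weights are $\phi+\chi+1$ and $\phi+f+\chi$. Applying (6.1) to $\psi=\phi$ and to $\psi=\phi+f$ gives $b_m=m\dim G^m-\Lambda_m(f)+O(m^{n+1}\varepsilon_0)$.

Moreover $\sum_jj\dim G^j=\sum_{j=1}^m\dim F^j$, which is computed in (4.2). Hence, uniformly for $m\ge k$,
$$\frac{\Lambda_m(f)}{m^{n+1}}=\frac{v(\|\cdot\|_{m\Phi})-v(N_m)}{m^{n+1}}+\int_0^1P(t)\,dt+O(\varepsilon_0+\eta^2).\tag{6.2}$$

**Step 4: comparison with the limit.** Apply (5.3) to $(N_m)$. Apply (5.4) to $\Phi$ with $\rho=r^3$, noting that $\omega_\Phi(r^3)\le\omega_\phi(r)+Cr$. We obtain
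$$\frac{v(\|\cdot\|_{k\Phi})-v(N_k)}{k^{n+1}}\ge\lim_{m\to\infty}\frac{v(\|\cdot\|_{m\Phi})-v(N_m)}{m^{n+1}}-C\varepsilon_0.$$
Now use (6.2), once with $m=k$ and once with $m\to\infty$. ∎

## 7. Proofs of Theorems B and C

We return to the original manifold $X$.

**Lemma 7.1.** *Let $f$ be real and Lipschitz. Put $\mathcal L(t)=v(\|\cdot\|_{L^2(\mu,k(\phi+tf))})$, for these norms on $V_k$. Then*
$$\int f\,d\beta_k-C\operatorname{Lip}(f)^2\le\frac{\mathcal L(1)-\mathcal L(0)}{kn_k}\le\int f\,d\beta_k.$$

*Proof.* Up to a constant, $\mathcal L(t)$ is $-\frac12\log\det$ of the Gram matrix of a fixed basis. Differentiating and using (3.1) gives
$$\mathcal L'(0)=kn_k\int f\,d\beta_k,\qquad\mathcal L''(t)=-k^2n_k\int(f(x)-f(y))^2\,d\gamma_{k,t},$$
where $\gamma_{k,t}$ corresponds to the weight $\phi+tf$. The constant in Theorem A(1) does not depend on the weight. So $-Ckn_k\operatorname{Lip}(f)^2\le\mathcal L''(t)\le0$ for all $t$, and Taylor's formula finishes the proof. ∎

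### Proof of Theorem B

We have $M\ge1$, since $\mu$ is a probability measure. Put $\varepsilon=\varepsilon_0+(\log M)/k$, so that $\varepsilon\ge(\log k)/k$. We may assume $\varepsilon\le1$ and $k>2q$, since otherwise the bound follows from the finiteness of the diameter.

Let $u$ be a $1$-Lipschitz function with $\min u=0$. Put
$$\eta=\sqrt\varepsilon,\qquad f=\frac{\eta\,u}{\max(1,\operatorname{diam}X)}.$$
Then $0\le f\le\eta$ and $\operatorname{Lip}(f)\le\eta$.

First apply the lower bound of Lemma 7.1 to the measure $dV$ in degree $m$. By (2.2), for each of the weights $\phi$ and $\phi+f$, the $L^2(dV)$ norm and the sup norm differ by a factor $e^{o(m)}$. The convergence theorem for volume forms therefore gives
$$\liminf_{m\to\infty}\frac{\Lambda_m(f)}{mn_m}\ge\int f\,d\mu_{\rm eq}(X,\phi)-C\varepsilon.\tag{7.1}$$

Next take the measure $\mu$ in degree $k$. The $L^2(\mu)$ norm is at most the sup norm, so $\mathcal L(1)\ge v(\|\cdot\|_{k(\phi+f)})$. By hypothesis, $\mathcal L(0)\le v(\|\cdot\|_{k\phi})+n_k\log M$. The upper bound of Lemma 7.1 gives
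$$\int f\,d\beta_k\ge\frac{\Lambda_k(f)}{kn_k}-\varepsilon.\tag{7.2}$$

Since $0\le\Lambda_m(f)\le mn_m$, Proposition 6.1 and (4.3) give
$$\frac{\Lambda_k(f)}{kn_k}\ge\limsup_{m\to\infty}\frac{\Lambda_m(f)}{mn_m}-C\varepsilon.\tag{7.3}$$

Combining (7.1)–(7.3) and dividing by $\eta$, we get
$$\int u\,d\mu_{\rm eq}(X,\phi)-\int u\,d\beta_k\le C\sqrt\varepsilon.$$
By Kantorovich–Rubinstein duality, $W_1(\beta_k,\mu_{\rm eq}(X,\phi))\le C\sqrt\varepsilon$.

Finally, for any probability measure $\lambda$ on $X$,
$$W_1(\beta_k,\lambda)\le W_1(\gamma_k,\Delta_*\lambda)\le\int d(x,y)\,d\gamma_k+2W_1(\beta_k,\lambda).\tag{7.4}$$
For the first inequality, project to one factor. For the second, first move $(x,y)$ to $(x,x)$. By Theorem A(1) the integral is at most $Ck^{-1/2}\le C\sqrt\varepsilon$. ∎

### Proof of Theorem C

Let $\tilde\phi$ be as in the definition of Hölder regularity, with exponent $\theta\in(0,1]$. A potential of a semipositive metric is at most $\phi$ on $K$ if and only if it is at most $\tilde\phi$ on $X$. Hence $\mu_{\rm eq}(K,\phi)=\mu_{\rm eq}(X,\tilde\phi)$. Applying the same equivalence to $k^{-1}\log|s|$ plus a constant gives
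$$\sup_K|s|_{k\phi}=\|s\|_{k\tilde\phi}.$$
Replacing $\phi$ by $\tilde\phi$ does not change $\gamma_k$. Theorem B with $r=k^{-1/\theta}$ gives the first estimate. The second follows from the first, (7.4) and Theorem A(3).

(1) Suppose $\|s\|_{k\tilde\phi}=1$. The maximum is attained at some $x\in K$. On $B(x,k^{-1/\theta})$, the norm $|\cdot|_{k\tilde\phi}$ of the $k$-th power of a fixed local frame varies by a bounded factor. By Cauchy's estimate, $|s|_{k\tilde\phi}\ge c_1$ on $B(x,c_1k^{-1/\theta})$, where $c_1>0$ is independent of $s$ and $k$. The lower bound on $\mu$ then allows $M_k=O(k^{b/(2\theta)})$.

(2) A Fekete measure is $\mu_k=n_k^{-1}\sum_j\delta_{x_j}$, where $(x_j)\in K^{n_k}$ maximizes $|\det(s_i(x_j))|_{k\phi}$ for a basis $(s_i)$ of $V_k$. By Cramer's rule there are $l_j\in V_k$ with $|l_j(x_i)|_{k\phi}=\delta_{ij}$ and $\sup_K|l_j|_{k\phi}\le1$. Thus
$$\sup_K|s|_{k\phi}\le\sum_j|s(x_j)|_{k\phi}\le n_k\|s\|_{L^2(\mu_k,k\phi)}.$$
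The sections $\sqrt{n_k}\,l_j$ form an orthonormal basis for $\mu_k$, so $\beta_k=\mu_k$. Apply the first estimate with $M_k=n_k=O(k^n)$, and then (7.4). ∎

## 8. Proof of Theorem D

Near each $x\in X$, the bundle $L$ has a holomorphic frame $e_x$ with $\log|e_x|_{h_0}=O(d(\cdot,x)^2)$, uniformly in $x$.

**Sharpness of Theorem A(1).** Take $\phi=0$ and $\mu=dV$. The sub-mean value inequality in these frames, on balls of radius $k^{-1/2}$, gives $B_k(x,x)\le Ck^n$. Hence $\gamma_k\le Ck^n\,dV\otimes dV$. For small $c_1>0$, the set $\{d(x,y)\le c_1k^{-1/2}\}$ therefore has $\gamma_k$-mass at most $1/2$. So $\int d^2\,d\gamma_k\ge c_1^2/(2k)$.

**Sharpness of Theorem A(2).** Take $L=\mathcal O(1)$ on $\mathbb P^1$ with the Fubini–Study metric, and let $\mu$ be arc length on the unit circle. Let $f=g$ be a Lipschitz function equal to $\operatorname{Re}z$ on the circle. Then $T_k(f^2)-T_k(f)^2$ is $\frac14$ times the projection onto the span of $1$ and $z^k$. Its $p$-norm is $\frac14(2/(k+1))^{1/p}$.

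**Sharpness of Theorem C(1).** Suppose that $h_0$ has positive curvature and $\phi=0$. Then $\mu_{\rm eq}(X,0)$ is a smooth volume form, which we take as $dV$.

For large $k$ put $\delta_k=\sqrt{\log k/k}$. Choose a maximal $\delta_k$-separated subset of $X$, and let $Z_k$ be the union of the spheres of radius $2\delta_k$ about its points. There are $O(\delta_k^{-2n})$ spheres, so
$$\int_{\{d(\cdot,Z_k)\le t\}}dV\le Ct/\delta_k\qquad(0<t\le\delta_k).\tag{8.1}$$

Let $U_k$ be the $1/k$-neighbourhood of $Z_k$. The maximum principle in the frames $e_x$ gives
$$\sup_X|s|\le e^{Ck\delta_k^2}\sup_{Z_k}|s|=k^C\sup_{Z_k}|s|\qquad(s\in V_k).$$
By (2.2), there is an integer $w\ge1$ such that, for all large $k$,
$$\sup_X|s|^2\le k^w\int_{U_k}|s|^2\,dV\qquad(s\in V_k).\tag{8.2}$$

Take $k_1$ large, put $k_{j+1}=k_j^{w+2}$, and define
$$\mu=\sum_{j\ge1}k_j^{-1}\,\mathbf 1_{U_{k_j}}\,dV.$$
This measure has bounded density. Normalizing its mass changes neither $\beta_k$ nor $\gamma_k$.

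We check the hypothesis of Theorem C(1). Given $x\in X$ and $\rho\le1$, let $j$ be minimal with $\delta_{k_j}\le\rho/5$. Minimality gives $k_j\le C\rho^{-3(w+2)}$. The point $x$ is within $3\delta_{k_j}$ of $Z_{k_j}$, so $B(x,\rho)\cap U_{k_j}$ contains a ball of radius $1/k_j$. Thus $\mu(B(x,\rho))\ge C^{-1}k_j^{-1-2n}$, which is at least a constant times a fixed power of $\rho$.

Now let $k=k_j$ and $\Omega=\bigcup_{i\le j}U_{k_i}$. By (8.2), $B_k(x,x)\le k^{w+1}$. Hence
$$\beta_k(X\setminus\Omega)\le k^{w+1}\sum_{i>j}k_i^{-1}\le2/k.$$
By (8.1), for small $\lambda>0$ the $\lambda\delta_k$-neighbourhood of $\Omega$ has volume at most
$$C\sum_{i\le j}\frac{k_i^{-1}+\lambda\delta_{k_j}}{\delta_{k_i}}\le C\big(k_1^{-1/2}+\lambda\big).$$
Here $C$ is independent of $j$, $\lambda$ and $k_1$. Fix $\lambda$ small and $k_1$ large so that this bound is at most $1/2$.

Testing against the $1$-Lipschitz function $\min\{d(\cdot,\Omega),\lambda\delta_k\}$ gives
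$$W_1(\beta_k,dV)\ge\lambda\delta_k\Big(\frac12-\frac2k\Big)\ge\frac\lambda4\sqrt{\frac{\log k}k}\qquad(k=k_j).$$
The first inequality in (7.4) completes the proof. ∎
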